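\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Absolutely summing Carleson embeddings\\ on Hardy spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} {\it Lef\`evre and Rodr\'\i guez-Piazza computed, up to constants, the $r$-summing norm of the embedding of the Hardy space $H^p$ into $L^p(\mu)$, for all $p>1$ and $r\ge1$. We give a short proof of their whole theorem, based on Khinchine's inequality and on classical facts about $H^p$. The argument also covers the endpoint $p=1$.}

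\section{Introduction}

Let $\D$ be the open unit disk, $\T$ the unit circle and $\lambda$ the normalized arc length on $\T$. We write $\|\cdot\|_p$ for the norm of $L^p(\T,\lambda)$, and we view the Hardy space $H^p$ as a subspace of $L^p(\T,\lambda)$ by taking boundary values. A finite positive Borel measure $\mu$ on $\D$ gives rise to the Carleson embedding
$$J_\mu\colon H^p\longrightarrow L^p(\mu),\qquad f\longmapsto f .$$
Carleson \cite{C} proved that $J_\mu$ is bounded exactly when the windows
$$W(\xi,\delta)=\{z\in\D:\ |z|\ge1-\delta,\ |\arg(z\bar\xi)|\le\delta\}\qquad(\xi\in\T,\ 0<\delta\le1)$$
have measure $O(\delta)$. Here we agree that $\arg0=0$. Our subject is the following stronger property.

\begin{definition}
Let $1\le r<\infty$, with conjugate exponent $r'$. For a finite family $(f_k)$ in $H^p$, put
$$\omega_r(f_k)=\sup_{x^*\in B_{(H^p)^*}}\Big(\sum_k|x^*(f_k)|^r\Big)^{1/r}
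=\sup_{a\in B_{\ell^{r'}}}\Big\|\sum_ka_kf_k\Big\|_p .$$
Let $\pi_r(J_\mu)\in[0,\infty]$ be the supremum of $\big(\sum_k\|f_k\|_{L^p(\mu)}^r\big)^{1/r}$ over all finite families with $\omega_r(f_k)\le1$. The embedding is called $r$-summing if $\pi_r(J_\mu)<\infty$.
\end{definition}

The question of when this happens was first studied for composition operators. Shapiro and Taylor \cite{ST} settled the case $r=p\ge2$, and Domenig \cite{Do} showed that their condition is no longer necessary for $p<2$. The complete answer for $p>1$ is due to Lef\`evre and Rodr\'\i guez-Piazza \cite{LR}. Analogues were later found for Bergman spaces \cite{HJLL,FHWZ} and for Fock spaces \cite{CHW}.

The proof in \cite{LR} is long. For $p\ge2$, it compares the restriction of $J_\mu$ to each dyadic annulus with a diagonal operator on $\ell^p_N$, develops several ways of gluing these pieces, and adds separate arguments for $r<2$, one of which rests on Grothendieck's theorem. For $p\le2$, it first treats embeddings into $L^2(\nu)$. It then applies Maurey's factorization theorem in $L^p(\mu)$, Ky Fan's minimax lemma, and an embedding theorem of Luecking and Blasco--Jarchow \cite{Lu,BJ}.

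Two observations allow us to avoid most of this.

For $p\le2$, we factor the test family $(f_k)$ instead of the operator. Let $1/s=1/p-1/2$. If $g\in H^s$, the functions $z^kg$ satisfy $\omega_2\le\|g\|_s$, and their square function is $|g(z)|(1-|z|^2)^{-1/2}$. Conversely, the square function of any family with $\omega_2\le1$ is dominated on $\D$ by a function of this form. This identifies $\pi_2(J_\mu)$ at once with the norm of an ordinary embedding of $H^s$.

For $p\ge2$, no decomposition of the operator is needed. All the upper bounds start from one application of the sub-mean value inequality, and the lower bounds come from testing on Cauchy kernels and their squares. Here we keep the testing ideas of \cite[Section 6]{LR}, while Sections 3--5 of that paper become unnecessary.

Section 2 contains the statements, and Section 3 lists the textbook results we use and proves three lemmas. The cases $p\ge2$ and $p\le2$ occupy Sections 4 and 5, and Section 6 gives an application. No result of \cite{LR} is used; we refer to it, with the numbering of the arXiv version, only to give credit.

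\section{The main results}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the exponents, and $A\approx B$ if $A\lesssim B\lesssim A$. The disk is partitioned into the Luecking boxes
$$R_{n,j}=\Big\{\rho e^{i\theta}:\ 1-2^{-n}\le\rho<1-2^{-n-1},\ \ \frac{2\pi j}{2^n}<\theta\le\frac{2\pi(j+1)}{2^n}\Big\}\qquad(n\ge0,\ 0\le j<2^n).$$
For $\xi\in\T$, the Stolz domain $\Sigma_\xi$ is the interior of the convex hull of $D(0,1/2)\cup\{\xi\}$.

\begin{theorem}\label{main}
Let $\mu$ be a finite positive Borel measure on $\D$, and let $1\le p,r<\infty$.

\medskip\noindent
1) If $1\le p\le2$, then $\pi_r(J_\mu)\approx\|\Phi\|_{2/p}^{1/p}\approx\|\Psi\|_{2/p}^{1/p}$, where
$$\Phi(\xi)=\int_{\Sigma_\xi}\frac{d\mu(z)}{(1-|z|^2)^{1+p/2}},\qquad
\Psi(\xi)=\int_\D\frac{d\mu(z)}{|1-\bar\xi z|^{1+p/2}} .$$

\noindent
2) If $p\ge2$, there are three ranges.
\begin{itemize}
\item For $1\le r\le p'$,
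\begin{equation}\label{small}
\pi_r(J_\mu)\approx\|F\|_{p'},\qquad\text{where}\quad
F(\xi)=\Big(\sum_{n\ge0}4^n\mu\big(W(\xi,2^{-n})\big)^{2/p}\Big)^{1/2}.
\end{equation}
\item For $p'<r\le p$,
\begin{equation}\label{middle}
\pi_r(J_\mu)\approx L_r,\qquad\text{where}\quad
L_r=\Big(\sum_{n,j}\big(2^n\mu(R_{n,j})\big)^{r/p}\Big)^{1/r}.
\end{equation}
\item For $r\ge p$,
\begin{equation}\label{large}
\pi_r(J_\mu)\approx L_p\approx\Big(\int_\D\frac{d\mu(z)}{1-|z|}\Big)^{1/p}.
\end{equation}
\end{itemize}
\end{theorem}

For $p>1$, this is the theorem of \cite[Section 2]{LR}. The value $p=1$ is not covered there, and we have not found it elsewhere.

Let $\varphi\colon\D\to\D$ be analytic, with $|\varphi|<1$ a.e.\ on $\T$, and let $\lambda_\varphi$ be the image of $\lambda$ under its boundary function. Then $\|f\circ\varphi\|_p=\|f\|_{L^p(\lambda_\varphi)}$. Hence the composition operator $C_\varphi\colon f\mapsto f\circ\varphi$ on $H^p$ has the same summing norms as $J_{\lambda_\varphi}$, and Theorem \ref{main} applies to it. At the endpoint we obtain the following.

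\begin{corollary}
For such a symbol $\varphi$ and every $r\ge1$,
$$\pi_r(C_\varphi\colon H^1\to H^1)\approx
\bigg(\int_\T\Big(\int_\T\frac{d\lambda(\zeta)}{|1-\bar\xi\varphi(\zeta)|^{3/2}}\Big)^2d\lambda(\xi)\bigg)^{1/2}.$$
\end{corollary}

\section{Toolbox}

Each quantity in Theorem \ref{main}, including $\pi_r(J_\mu)$, is the increasing limit of its values for the restrictions of $\mu$ to the disks $D(0,\rho)$, as $\rho\uparrow1$. \emph{We therefore assume from now on that $\mu$ has compact support in $\D$.} In particular, $J_\mu$ is bounded and $\mu$ charges finitely many boxes.

\subsection{Classical facts}

Throughout, $(\eps_k)$ are independent random signs. Khinchine's inequality states that $(\E|\sum\eps_ka_k|^t)^{1/t}\approx\|a\|_{\ell^2}$ for $1\le t<\infty$.

About summing operators we need three facts, all found in \cite{DJT}. First, $\pi_r$ is non-increasing in $r$. Second, by Pietsch's theorem, if $J_\mu$ is $r$-summing then there is a probability measure $\eta$ on $B_{(H^p)^*}$ such that
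\begin{equation}\label{pietsch}
\|f\|_{L^p(\mu)}^r\le\pi_r(J_\mu)^r\int|x^*(f)|^r\,d\eta(x^*)\qquad(f\in H^p).
\end{equation}
Third, $H^p$ has cotype $2$ for $1\le p\le2$, so $\pi_1\lesssim\pi_2$ for all operators defined on it \cite[Corollary 11.16]{DJT}. As in \cite{LR}, this last fact serves only to pass from $r=2$ to $r<2$ in part 1).

From function theory (see \cite{D,Z}) we use the Poisson representation, outer functions, the bound
\begin{equation}\label{eval}
|f(z)|\le(1-|z|^2)^{-1/p}\|f\|_p\qquad(f\in H^p),
\end{equation}
and the following three inequalities.

\medskip\noindent
{\bf (M)} The Hardy--Littlewood maximal operator $M$ is bounded on $L^t(\T)$ for $1<t\le\infty$. If $a>0$, $\xi\in\T$ and $|\xi-z|\le16(1-|z|)$, then
$$\int_\T\frac{(1-|z|^2)^a}{|\zeta-z|^{1+a}}\,|u(\zeta)|\,d\lambda(\zeta)\lesssim Mu(\xi).$$
(Use $|\zeta-z|\gtrsim1-|z|+|\zeta-\xi|$ and split $\T$ dyadically around $\xi$.) The case $a=1$ gives $|f(z)|\lesssim Mf(\xi)$ for $f\in H^1$.

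\medskip\noindent
{\bf (R)} (M. Riesz.) For $1<t<\infty$, the Cauchy integral $\mathcal Cu(w)=\int_\T\frac{u(\zeta)}{1-w\bar\zeta}\,d\lambda(\zeta)$ is bounded from $L^t(\T)$ to $H^t$.

\medskip\noindent
{\bf (LP)} (Littlewood--Paley \cite[Ch.~XIV, \S3]{Z}.) For $1<t\le2$ and $h\in H^t$, the function $Sh(\xi)=\big(\int_0^1|h'(\rho\xi)|^2(1-\rho)\,d\rho\big)^{1/2}$ satisfies $\|Sh\|_t\lesssim\|h\|_t$.

\subsection{Three consequences of Khinchine's inequality}

The ideas in this subsection are standard, but we give full proofs. The first lemma yields lower bounds. Its case $f_k=z^k$ appears in \cite[Proposition 1.4]{LR}.

\begin{lemma}\label{square}
For $1\le p,r<\infty$ and every finite family $(f_k)$ in $H^p$,
$$\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{L^p(\mu)}\lesssim\pi_r(J_\mu)\,\omega_2(f_k).$$
\end{lemma}

\begin{proof}
We may assume $r\ge p$. Put $f_\eps=\sum\eps_kf_k$. By Khinchine's inequality, the left side is $\lesssim(\E\|f_\eps\|^p_{L^p(\mu)})^{1/p}$. The definition of $\pi_r$, applied to the finite family $(f_\eps)_\eps$, and Khinchine's inequality again give
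$$\big(\E\|f_\eps\|_{L^p(\mu)}^r\big)^{1/r}\le\pi_r(J_\mu)\sup_{\|x^*\|\le1}\big(\E|x^*(f_\eps)|^r\big)^{1/r}\lesssim\pi_r(J_\mu)\,\omega_2(f_k).\qedhere$$
\end{proof}

The second lemma is an instance of the duality principle \cite[Theorem 2.21]{DJT}. It replaces \cite[Lemmas 6.3 and 6.4, Proposition 6.5]{LR}. Let $P(w,\xi)=(1-|w|^2)/|\xi-w|^2$ be the Poisson kernel.

\begin{lemma}\label{one}
Let $p\ge2$, let $\nu$ be a finite positive measure with compact support in $\D$, and put $G(\xi)=\|P(\cdot,\xi)\|_{L^2(\nu)}$. Then every finite family in $H^p$ satisfies
$$\sum_k\|f_k\|_{L^2(\nu)}\lesssim\|G\|_{p'}\,\omega_1(f_k).$$
\end{lemma}

\begin{proof}
Take an orthonormal basis $(e_j)$ of $L^2(\nu)$ and set $u_j(\xi)=\langle P(\cdot,\xi),e_j\rangle$. Then $\sum|u_j|^2=G^2$, and $\langle f,e_j\rangle=\int fu_j\,d\lambda$ for $f\in H^p$. With $u_\eps=\sum_{j\le m}\eps_ju_j$,
$$\sum_k\Big(\sum_{j\le m}|\langle f_k,e_j\rangle|^2\Big)^{1/2}\lesssim\E\sum_k\Big|\int f_ku_\eps\,d\lambda\Big|\le\omega_1(f_k)\,\E\|u_\eps\|_{p'} .$$
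Since $p'\le2$, we have $\E\|u_\eps\|_{p'}\le\|(\E|u_\eps|^2)^{1/2}\|_{p'}\le\|G\|_{p'}$. Now let $m\to\infty$.
\end{proof}

The third lemma is a finite-dimensional case of Maurey's factorization theorem \cite{Ma}, with the weight replaced by an outer function. We choose the weight by maximization, in the manner of Lewis \cite{Le}.

\begin{lemma}\label{outer}
Let $1\le p\le2$ and $1/s=1/p-1/2$. For every finite family of polynomials with $\omega_2(f_k)\le1$ in $H^p$, there is $g\in H^s$ such that $\|g\|_s\lesssim1$ and
$$\Big(\sum_k|f_k(z)|^2\Big)^{1/2}\lesssim\frac{|g(z)|}{(1-|z|^2)^{1/2}}\qquad(z\in\D).$$
\end{lemma}

\begin{proof}
Write $f_a=\sum a_kf_k$. Let $Q$ be the convex hull of the functions $|f_a|^2$ on $\T$, with $\|a\|_{\ell^2}\le1$. It is a compact subset of a finite-dimensional space of continuous functions. For a convex combination $v=\sum\theta_i|f_{a^i}|^2$ in $Q$, Khinchine's inequality gives
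$$\int v^{p/2}d\lambda\lesssim\E\Big\|\sum_i\eps_i\sqrt{\theta_i}\,f_{a^i}\Big\|_p^p\le\E\Big\|\sum_i\eps_i\sqrt{\theta_i}\,a^i\Big\|_{\ell^2}^p\le1 .$$
Choose $v\in Q$ that maximizes $\int(1+v)^{p/2}d\lambda$, and let $\|a\|_{\ell^2}\le1$. Differentiating along the segment from $v$ to $|f_a|^2$, we get $\int(1+v)^{p/2-1}(|f_a|^2-v)\,d\lambda\le0$. Hence
$$\int|f_a|^2(1+v)^{p/2-1}d\lambda\le\int(1+v)^{p/2}d\lambda\lesssim1 .$$
Let $g$ be the outer function with $|g|^2=(1+v)^{1-p/2}$ on $\T$. If $p=2$ then $|g|=1$, and otherwise $|g|^s=(1+v)^{p/2}$ on $\T$. In both cases $\|g\|_s\lesssim1$. Since $1/g\in H^\infty$, the last display says that $f_a/g$ has norm $\lesssim1$ in $H^2$. By \eqref{eval}, $|f_a(z)|\lesssim|g(z)|(1-|z|^2)^{-1/2}$, and we take the supremum over $a$.
\end{proof}

\section{The proof when $p\ge2$}

For a box $R=R_{n,j}$, put $\ell_R=2^{-n}$, fix a point $z_R\in R$, and let $I_R$ be the arc of $\T$ with the same arguments as $R$, so that $\lambda(I_R)=\ell_R$. The box has diameter less than $7\ell_R$, and $\ell_R/2<1-|z|\le\ell_R$ on it. This already gives the second equivalence in \eqref{large}.

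Let $R^*$ be the open $\ell_R/4$-neighbourhood of $R$. On $R^*$ we have $\ell_R/4<1-|w|<2\ell_R$. The sets $R^*$ have area $\approx\ell_R^2$ and bounded overlap. For $1\le t\le p$, the sub-mean value inequality gives
\begin{equation}\label{local}
\|f\|_{L^p(\mu)}^t\le\sum_R\mu(R)^{t/p}\sup_R|f|^t\lesssim\int|f|^t\,d\nu_t,
\qquad d\nu_t=\sum_R\frac{\mu(R)^{t/p}}{\ell_R^2}\,\mathbf 1_{R^*}\,dA,
\end{equation}
where $A$ is the area measure.

Our test functions are built from $K_w(z)=(1-\bar wz)^{-1}$. Each $x^*\in B_{(H^p)^*}$ has the form $x^*(f)=\int f\bar u\,d\lambda$ with $\|u\|_{p'}\le1$. By (R), the function $h=\mathcal Cu\in H^{p'}$ satisfies
\begin{equation}\label{dual}
\|h\|_{p'}\lesssim1,\qquad\overline{x^*(K_w)}=h(w),\qquad\overline{x^*(K_w^2)}=\frac{d}{dw}\big(wh(w)\big).
\end{equation}

\subsection{The cases $p'<r\le p$ and $r\ge p$}

The next lemma is a form of a classical inequality of Hardy and Littlewood (see \cite[Theorems 5.11 and 9.4]{D}). A continuous version is used in \cite[Lemma 6.1]{LR}.

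\begin{lemma}\label{kernels}
Let $k_R=\ell_R^{1/p'}K_{z_R}$. Then $|k_R|\gtrsim\ell_R^{-1/p}$ on $R$. Moreover $\omega_t(k_R)\lesssim1$ for every $t>p'$ and every finite set of boxes.
\end{lemma}

\begin{proof}
For $z\in R$ we have $|1-\bar z_Rz|\le1-|z_R|^2+|z-z_R|\le9\ell_R$, which proves the first claim. Let $x^*$ and $h$ be as in \eqref{dual}. By \eqref{eval} and (M), $|h(z_R)|\lesssim\min\big(\ell_R^{-1/p'},Mh(\xi)\big)$ for all $\xi\in I_R$. Each $\xi$ lies in one arc $I_R$ of each generation $n$, so
$$\sum_R|x^*(k_R)|^t=\sum_R\int_{I_R}\ell_R^{t/p'-1}|h(z_R)|^t\,d\lambda
\lesssim\int_\T\sum_{n\ge0}\min\big(2^n,\,2^{-n(t/p'-1)}(Mh)^t\big)\,d\lambda .$$
Splitting the last sum at $2^n=(Mh)^{p'}$ leaves two geometric series, each $\lesssim(Mh)^{p'}$. Finally, $\|Mh\|_{p'}\lesssim1$.
\end{proof}

\begin{proof}[Proof of \eqref{middle} and \eqref{large}]
{\it Upper bounds.} Let $r\le p$ and $\omega_r(f_k)\le1$. By \eqref{eval}, $\sum_k|f_k(w)|^r\le(1-|w|^2)^{-r/p}$. So \eqref{local} with $t=r$ gives
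$$\sum_k\|f_k\|^r_{L^p(\mu)}\lesssim\int\frac{d\nu_r(w)}{(1-|w|^2)^{r/p}}\approx L_r^r .$$
Thus $\pi_r(J_\mu)\lesssim L_r$. For $r\ge p$ it follows that $\pi_r(J_\mu)\le\pi_p(J_\mu)\lesssim L_p$.

{\it Lower bounds.} Let $R$ run over the boxes charged by $\mu$. If $r>p'$, Lemma \ref{kernels} with $t=r$ gives
$$L_r^r\lesssim\sum_R\|k_R\|_{L^p(\mu)}^r\lesssim\pi_r(J_\mu)^r,$$
which completes \eqref{middle}. If $p>2$, we may also take $t=2$, and Lemma \ref{square} yields, for every $r$,
$$L_p^p\lesssim\int\Big(\sum_R|k_R|^2\Big)^{p/2}d\mu\lesssim\pi_r(J_\mu)^p .$$
If $p=2$, we apply Lemma \ref{square} to $1,z,\dots,z^m$ instead. Letting $m\to\infty$, we get $\int(1-|z|^2)^{-1}d\mu\lesssim\pi_r(J_\mu)^2$. This completes \eqref{large}.
\end{proof}

\subsection{The case $1\le r\le p'$}

By monotonicity, \eqref{small} follows from the two inequalities $\pi_1(J_\mu)\lesssim\|F\|_{p'}$ and $\|F\|_{p'}\lesssim\pi_{p'}(J_\mu)$. As in \cite[Theorem 6.2]{LR}, the first passes through a Hilbert space and the second comes from Littlewood--Paley theory.

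\begin{proof}[Proof of \eqref{small}]
{\it Upper bound.} By \eqref{local} with $t=2$ and Lemma \ref{one} with $\nu=\nu_2$, we have $\pi_1(J_\mu)\lesssim\|G\|_{p'}$, where
$$G(\xi)^2\approx\sum_R\int_{R^*}\frac{\mu(R)^{2/p}}{|\xi-w|^4}\,dA(w).$$
If $w\in R^*$, then $\ell_R\le4|\xi-w|$, and hence $R\subset D(w,8\ell_R)\subset D(\xi,33|\xi-w|)$. Using the bounded overlap and polar coordinates centred at $\xi$, we get
$$G(\xi)^2\lesssim\int_0^\infty\mu\big(D(\xi,\rho)\big)^{2/p}\,\frac{d\rho}{\rho^3}\lesssim F(\xi)^2+\mu(\D)^{2/p}.$$
The second inequality holds because $\D\cap D(\xi,\rho)\subset W(\xi,2^{-n})$ when $\rho\le2^{-n-1}$. Finally, by Fubini's theorem,
$$\mu(\D)\le\pi\int_\T\mu\big(W(\xi,1)\big)\,d\lambda(\xi)\le\pi\,\mu(\D)^{1/p'}\|F\|_1 .$$
So $\mu(\D)^{1/p}\lesssim\|F\|_{p'}$, and therefore $\|G\|_{p'}\lesssim\|F\|_{p'}$.

{\it Lower bound.} We may assume $\pi_{p'}(J_\mu)<\infty$. If $z\in W(\xi,2^{-n})$ and $2^{-n-1}\le1-\rho\le2^{-n}$, then $|1-\rho\bar\xi z|\le3\cdot2^{-n}$. For these $\rho$, we thus have $\|K_{\rho\xi}^2\|_{L^p(\mu)}\gtrsim4^n\mu(W(\xi,2^{-n}))^{1/p}$. Consequently,
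$$F(\xi)^2\lesssim\int_0^1\|K_{\rho\xi}^2\|_{L^p(\mu)}^2\,(1-\rho)\,d\rho .$$
Apply \eqref{pietsch} with $r=p'$ to $K_{\rho\xi}^2$, and then Minkowski's inequality in $L^{2/p'}\big((1-\rho)d\rho\big)$. This gives
$$F(\xi)^{p'}\lesssim\pi_{p'}(J_\mu)^{p'}\int\Big(\int_0^1|x^*(K_{\rho\xi}^2)|^2(1-\rho)\,d\rho\Big)^{p'/2}d\eta(x^*).$$
For fixed $x^*$, \eqref{dual} shows that the integrand is $S(wh)(\xi)^{p'}$. By (LP), its integral over $\xi\in\T$ is $\lesssim1$. Fubini's theorem now gives $\|F\|_{p'}\lesssim\pi_{p'}(J_\mu)$.
\end{proof}

\section{The case $1\le p\le2$}

Let $1/s=1/p-1/2$, so that $s\ge2$ and the exponents $s/p$ and $2/p$ are conjugate. Put
$$d\sigma(z)=\frac{d\mu(z)}{(1-|z|^2)^{p/2}},\qquad
N=\sup\big\{\|g\|_{L^p(\sigma)}:\ g\in H^s,\ \|g\|_s\le1\big\}.$$
Part 1) of Theorem \ref{main} is the conjunction of the next two propositions.

\begin{proposition}\label{key}
For every $r\ge1$, we have $\pi_r(J_\mu)\approx N$.
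\end{proposition}

\begin{proof}
Let $\|g\|_s\le1$. H\"older's inequality gives $\|\sum a_kz^kg\|_p\le\|a\|_{\ell^2}$, so the family $(z^kg)_{0\le k\le m}$ has $\omega_2\le1$. As $m\to\infty$, its square function increases to $|g(z)|(1-|z|^2)^{-1/2}$. Hence $N\lesssim\pi_r(J_\mu)$ by Lemma \ref{square}.

Conversely, let $(f_k)$ be polynomials with $\omega_2(f_k)\le1$, and take $g$ from Lemma \ref{outer}. Since $p\le2$, Minkowski's inequality gives
$$\Big(\sum_k\|f_k\|^2_{L^p(\mu)}\Big)^{1/2}\le\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_{L^p(\mu)}\lesssim\|g\|_{L^p(\sigma)}\lesssim N .$$
Polynomials are dense in $H^p$, so $\pi_2(J_\mu)\lesssim N$. By cotype $2$, $\pi_r(J_\mu)\le\pi_1(J_\mu)\lesssim N$ for all $r$.
\end{proof}

The equivalence $N^p\approx\|\Phi\|_{2/p}$ below is a case of Luecking's theorem \cite{Lu}, and $\|\Phi\|_{2/p}\approx\|\Psi\|_{2/p}$ is \cite[Proposition 7.1]{LR}, where the maximal function is also used. One cycle of inequalities proves both.

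\begin{proposition}\label{cycle}
We have $N^p\lesssim\|\Phi\|_{2/p}\lesssim\|\Psi\|_{2/p}\lesssim N^p$.
\end{proposition}

\begin{proof}
For $z\in\D$, let $I_z=\{\xi\in\T:z\in\Sigma_\xi\}$. Then $\lambda(I_z)\approx1-|z|$, and $|\xi-z|\le3(1-|z|)$ for $\xi\in I_z$. The latter gives $\Phi\lesssim\Psi$ pointwise. By Fubini's theorem, (M) and H\"older's inequality,
$$\int|g|^pd\sigma\approx\int_\T\int_{\Sigma_\xi}\frac{|g(z)|^p\,d\mu(z)}{(1-|z|^2)^{1+p/2}}\,d\lambda(\xi)
\lesssim\int_\T(Mg)^p\,\Phi\,d\lambda\lesssim\|g\|_s^p\,\|\Phi\|_{2/p},$$
which is the first inequality.

For the third, let $u\ge0$ with $\|u\|_{s/p}=1$. By (M) with $a=p/2$,
$$\int_\T u\Psi\,d\lambda=\int_\D\int_\T\frac{(1-|z|^2)^{p/2}}{|\zeta-z|^{1+p/2}}\,u(\zeta)\,d\lambda(\zeta)\,d\sigma(z)
\lesssim\int_\D\inf_{I_z}Mu\;d\sigma(z).$$
By duality, it suffices to find $g\in H^s$ with $\|g\|_s\lesssim1$ and $|g(z)|^p\gtrsim\inf_{I_z}Mu$ on $\D$. If $p=2$, take $g=1$. If $p<2$, then $1<s/p<\infty$, and $h=\mathcal C(Mu)$ satisfies $\|h\|_{s/p}\lesssim1$ by (M) and (R). Moreover,
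$$\operatorname{Re}h(z)\ge\int_\T\frac{1-|z|}{|\zeta-z|^2}\,Mu(\zeta)\,d\lambda(\zeta)\gtrsim\inf_{I_z}Mu>0 .$$
So $h$ has no zeros in $\D$, and $g=h^{1/p}$ has the required properties.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{An application}

Lemma \ref{outer} does not involve the target space. Section 5 therefore also applies to $J_\mu\colon H^p\to L^q(\mu)$, for $1\le p,q\le2$ with $(p,q)\ne(1,2)$. Keep the same $s$, and replace $L^p(\mu)$ by $L^q(\mu)$ in Lemma \ref{square} and Proposition \ref{key}. Then replace $p$ by $q$ in the definitions of $\sigma$, $N$, $\Phi$ and $\Psi$. Since $s/q>1$, the proof of Proposition \ref{cycle} goes through with the conjugate exponents $s/q$ and $\gamma=2p/(2p-2q+pq)$. For every $r\ge1$, we obtain
$$\pi_r\big(J_\mu\colon H^p\to L^q(\mu)\big)\approx
\Big\|\,\xi\mapsto\int_{\Sigma_\xi}\frac{d\mu(z)}{(1-|z|^2)^{1+q/2}}\Big\|_\gamma^{1/q}.$$
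For $p>1$, this is \cite[Theorem 7.3]{LR}. When $p=1$, $1\le q<2$ and $\mu$ is the area measure, the function of $\xi$ is a finite constant. So the inclusion of $H^1$ in the Bergman space of exponent $q$ is $1$-summing, which recovers \cite[Lemma 8.1]{LR}.

\end{document}
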